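\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Fq{\mathbb F_q}
\newcommand\zetahat{\widehat\zeta}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\fr{\mathfrak r}
\newcommand\fc{\mathfrak c}
\newcommand\sC{\mathsf C}
\newcommand\sD{\mathsf D}
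\newcommand\sJ{\mathsf J}
\newcommand\sP{\mathsf P}
\newcommand\vac{|0\rangle}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Res{Res}

\begin{document}
\title{Coh zeta functions of fat points and $\cW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Coh zeta function of a planar fat point defined by a bound on weighted degree. We show that it is the Hilbert series of a differential algebra, which is the stable cohomology of Quot schemes and whose relations are determined explicitly by the Hilbert scheme. For the singularity $Y^a=X^b$ modulo its conductor, with $a,b$ coprime, we prove that this algebra is the associated graded algebra of the minimal model $\cW_a(a,a+b)$. This lifts the Rogers--Ramanujan type identities of torus knot singularities to an explicit isomorphism between cohomology and a vertex algebra, and it interprets the zeta function at every $s$. The main tools are equivariant localization and a map from a rational Cherednik module to the $\cW$-algebra.
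\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a complete local Noetherian ring with residue field $\Fq$. Its \textbf{Coh zeta function} and \textbf{finitized Coh zeta function} are
\[
\zetahat_R(s):=\sum_Q\frac{|Q|^{-s}}{|\Aut_R Q|},\qquad
\zetahat_{R,n}(s):=\sum_{L\subseteq R^n}(R^n:L)^{-s-n}.
\]
Here $Q$ runs over finite modules up to isomorphism and $L$ over submodules of finite index. The second series tends coefficientwise to the first as $n\to\infty$ \cite[\S2.3]{H}. We write $t=q^{-s}$.

For quadratic orders these series are $t$-deformations of the Andrews--Gordon and Bressoud sums \cite{HJ,Chern,H,CH}. Huang \cite{H} asks what kind of objects such series are, how one could predict them, and whether they come from knot theory or mathematical physics.

The strongest evidence for a link with physics concerns the \textbf{torus knot singularities} $R=\Fq[[X,Y]]/(Y^a-X^b)$, with $1<a<b$ coprime. Let $\fc$ be the conductor of $R$. Huang, Jiang and Oblomkov conjectured the product formula below and identified the product with a character. Huang, Lau and Ono proved the formula.

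\begin{theorem}[\cite{HJO,HLO}; see Section \ref{sec:cond}]\label{thm:known}
There is an explicit infinite product $P_{a,b}$ of modulus $a+b$ such that
\[
(q^{-1};q^{-1})_\infty\,\zetahat_R(0)=\zetahat_{R/\fc}(0)=P_{a,b}(q^{-1}).
\]
It is the normalized character of an irreducible module of the minimal model $\cW_a(a,a+b)$.
\end{theorem}

The proof is combinatorial, and it leaves two questions open. Is there a map from the geometry of modules to the vertex algebra? And what does the variable $t$ measure there?

We answer both, starting with a structure theorem for a larger class of rings. For positive integers $a,b,N$ and a field $\Bbbk$, define the \textbf{weighted fat point}
\[
A=\Bbbk[X,Y]/(X^iY^j: ai+bj\ge N).
\]
The ring $R/\fc$ is the case $N=2\delta$, where $\delta=(a-1)(b-1)/2$. Cohomology is always taken over $\Bbbk=\C$, with complex coefficients.

Let $G=\C[w_{j,k}:j\ge1,\ k\ge0]$, with the derivation $\partial w_{j,k}=(k+1)w_{j,k+1}$. We give $w_{j,k}$ \textbf{degree} $j$ and \textbf{level} $k+1$. The \textbf{weight} is the sum of the degree and the level. A subscript $(d,e)$ denotes the part of degree $d$ and level $e$. Put $w_j=w_{j,0}$ and $\Lambda=\C[w_1,w_2,\dots]$. Nakajima's operators identify $\Lambda$ with $\bigoplus_dH^*(\Hilb_d\C^2)$ (Fact \ref{fact:hilb}). Let
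\[
\cI_A:=\ker\Big(\Lambda\to\bigoplus_dH^*(\Hilb_dA)\Big).
\]
Define a linear map $\sigma:\Lambda\to G$, preserving degree and level, by
\begin{equation}\label{eq:sigma}
\sigma\Big(\exp\sum_jm_jw_j\Big)=\exp\sum_{j,k}\frac{[u^j]\,m(u)^{k+1}}{k+1}\,w_{j,k},\qquad m(u)=\sum_{j\ge1}m_ju^j.
\end{equation}
Let $\cK_A$ be the $\partial$-stable ideal generated by $\sigma(\cI_A)$, and put $\cG_A:=G/\cK_A$. This algebra is defined by the Hilbert schemes of $A$ alone, but it controls all ranks.

\begin{theorem}\label{thm:A}
For every weighted fat point $A$ and all $n\ge e$, there is an explicit isomorphism
\[
H^{2(nd-e)}(\Quot_d(A^n))\simeq(\cG_A)_{d,e}.
\]
Over $\Fq$ we have $\zetahat_A(s)=\sum_{d,e}\dim(\cG_A)_{d,e}\,t^dq^{-e}$.
\end{theorem}

Now let $V=\cW_a(a,a+b)$ be the simple principal $\cW$-algebra of $\mathfrak{sl}_a$ at level $-a+a/(a+b)$. It is generated by fields of conformal weights $2,\dots,a$. Following Song \cite{Song}, filter $V$ by giving degree $j$ to every mode of the generator of weight $j+1$. This is the \textbf{$R$-filtration}. The associated graded $\gr V$ is a commutative algebra with a derivation.

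\begin{theorem}\label{thm:B}
Let $1<a<b$ be coprime and $A=R/\fc$. There is an isomorphism of differential algebras
\[
\cG_A\xrightarrow{\ \sim\ }\gr V.
\]
It takes degree to filtration degree and weight to conformal weight.
\end{theorem}

So the Quot schemes of $R/\fc$ have the vacuum module of $V$ as their stable cohomology, and the length of a module becomes the $R$-degree. The isomorphism is given by the closed formula \eqref{eq:rho}. Theorem \ref{thm:B} also gives generators and relations for $\gr V$. For example, when $(a,b)=(3,4)$, it shows that $\gr V$ is the differential algebra on $L=w_1$ and $W=w_2$ with relations
\[
LW=W^2=L^4+3(\partial W)^2=0.
\]
Taking dimensions gives the following.

\begin{corollary}\label{cor:index}
Let $\mathbf I(q,T)=\sum_{d,h}\dim(\gr_dV)_h\,q^hT^d$. Then $\zetahat_{R/\fc}(s)=\mathbf I(q^{-1},qt)$.
\end{corollary}

The series $\mathbf I$ is Song's proposal for the Macdonald index of the Argyres--Douglas theory of type $(A_{a-1},A_{b-1})$.

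For $a=2$ the algebra $\cG_A$ is the arc algebra of $\C[w]/(w^{\delta+1})$, and Theorem \ref{thm:B} is the theorem of Feigin and Frenkel \cite{FF}; see also \cite{BMS,vEH}. Foda and Zhu \cite{FZ} proposed formulas for $\mathbf I$ in some cases with $a=3$. Descriptions of Macdonald indices by arc spaces are proposed in \cite{ABBST,KLS}. The correction terms in \eqref{eq:sigma} cannot be dropped: for $(a,b)=(5,6)$, the arc algebra of $\Lambda/\cI_A$ is too large (Proposition \ref{prop:arcs}).

Our use of $n$ distinct points follows the fusion products of \cite{FL}. For quivers without relations, a link between moduli of modules and vertex algebras appears in \cite{DM}. Theorem \ref{thm:known} is an input to the last step of our proof, and we do not reprove it. We do not compute $\zetahat_R(s)$ for the curve itself when $s\ne0$. Nor do we decide whether $V$ is classically free, which concerns a different filtration.

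\subsection*{Plan of the paper}
Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:key} proves Theorem \ref{thm:A} in the sharper form of Theorem \ref{thm:key}. Section \ref{sec:one} compares $\cI_A$ with the relations of a Cherednik module. Section \ref{sec:null} turns those relations into null vectors of the $\cW$-algebra. Section \ref{sec:final} completes the proof of Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quot schemes}
Fix a weighted fat point $A$. Let $Y_{n,d}=\Quot_d(A^n)$ and $Q_{n,d}=\Quot_d(\Bbbk[[X,Y]]^n)$, and let $\cV$ be the tautological quotient bundle of rank $d$. For fixed $d$ and large $N$ we have $Y_{n,d}=Q_{n,d}$. We write $H^*_{\GL_n}(\mathrm{pt})=\C[U]$ for the ring of polynomials in the coefficients of $U(x)=\prod_{i=1}^n(x-z_i)$.

\begin{lemma}\label{lem:cells}
The variety $Y_{n,d}$ has an affine paving whose cell dimensions do not depend on $\Bbbk$. The ring $H^*_{\GL_n}(Y_{n,d})$ is free over $\C[U]$, and the Chern classes of $\cV$ generate it as a $\C[U]$-algebra. Moreover,
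\begin{equation}\label{eq:bettiQ}
\sum_{d,e}b_{2(nd-e)}(Q_{n,d})\,t^dq^e=\prod_{j\ge1}\prod_{k=0}^{n-1}\frac1{1-t^jq^{k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following facts from \cite[\S3]{NY}. The variety $Q_{n,d}$ is the central fiber of the smooth moduli space of framed sheaves of rank $n$, and the two have the same cohomology. Its Betti numbers are given by \eqref{eq:bettiQ}. Give $X$, $Y$ and the $i$-th basis vector the weights $a$, $b+\eta_0$ and $\eta_i$, where the $\eta_i>0$ are small generic rational numbers. Then $Q_{n,d}$ is paved by the Bia{\l}ynicki-Birula cells of the smooth space. A cell consists of the submodules with a given module of lowest-weight terms.

A submodule contains all monomials of weight at least $N$ if and only if its module of lowest-weight terms does. So $Y_{n,d}$ is a closed union of cells. Hence $H^*(Q_{n,d})\to H^*(Y_{n,d})$ is onto. The source is generated by the Chern classes of $\cV$ \cite{MN}. The equivariant statements follow because there is no odd cohomology.
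\end{proof}

In particular,
\begin{equation}\label{eq:count}
\zetahat_{A,n}(s)=\sum_{d,e}b_{2(nd-e)}(Y_{n,d})\,t^dq^{-e}.
\end{equation}

\subsection{Hilbert schemes}
For a power series $\phi$, let $\phi(\cV)=\prod_r\phi(x_r)$, where the $x_r$ are the Chern roots of $\cV$. Let $p_j$ be the power sums. Let $\sP_\nu$ and $\sJ_\nu$ be the monic and integral Jack polynomials with parameter $\alpha$, and let $\langle\ ,\ \rangle_\alpha$ be their scalar product \cite[VI.10]{Mac}. The partition $\nu$ labels the monomial quotient with basis $X^iY^j$, $i<\nu_{j+1}$.

\begin{fact}\label{fact:hilb}
There is an identification $\bigoplus_dH^*(\Hilb_d\C^2)=\bigoplus_d H^*(Q_{1,d})=\Lambda$, with $H^{2(d-e)}(Q_{1,d})=\Lambda_{d,e}$, in which $w_j$ is a multiple of the $j$-th Nakajima operator. It has the following properties.
\begin{enumerate}
\item (\cite{Lehn,BN}) We have $\sum_d\phi(\cV)=\exp\sum_jm_jw_j$, where $m(u)=u\,\phi(m(u))$.
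\item (\cite{Nak,LQW}) Let $\C^*$ act on the plane with weights $a,b$. The monomials in the $w_j$ lift to a homogeneous basis of equivariant cohomology. Set the equivariant parameter to $1$. After a rescaling $w_j\mapsto c_1c_2^{\,j}w_j$, identify $w_j$ with $p_j/j$. Then restriction to the fixed point $\nu$ is a nonzero multiple of $\langle\,\cdot\,,\sJ_\nu\rangle_\alpha$, where $\alpha=-a/b$.
\end{enumerate}
\end{fact}

The rescaling in (b) preserves the bigraded subspace $\cI_A$, so we ignore it.

\subsection{Conductors}\label{sec:cond}
Let $R$ be a torus knot singularity with normalization $\widetilde R$. Put $A=R/\fc$ and $B=\widetilde R/\fc$. The saturation zeta function of \cite{H} is $\varepsilon(s)=\sum_L(B^n:L)^{-s}$, where $L$ runs over the $A$-submodules of $B^n$ with $BL=B^n$. By \cite[\S2.4]{H} and \cite[Theorem 1.2]{HJO},
\[
\varepsilon(s)=q^{\delta n^2}t^{\delta n}N_{a,b;n}(q^{-1},t^{-1}),
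\]
where $N_{a,b;n}$ is the explicit multiple sum of \cite{HJO}. The next lemma is a case of Cherednik's theorem on instanton slices \cite{Che}.

\begin{lemma}\label{lem:cond}
We have $\zetahat_{R/\fc,n}(s)=N_{a,b;n}(q^{-1},t)$.
\end{lemma}

\begin{proof}
If $BL=B^n$, the proportion of $g\in\GL_n(B)$ with $gA^n\subseteq L$ is $(B^n:L)^{-n}$. Counting the pairs $(g,L)$ gives $\varepsilon(s)=\sum_{A^n\subseteq L\subseteq B^n}(B^n:L)^{n-s}$. Since $R$ is Gorenstein, $B/A$ is the dual of $A$. So the modules $L/A^n$ are the duals of the quotients of $A^n$. Therefore $\varepsilon(s)=q^{\delta n(n-s)}\zetahat_{A,n}(-s)$.
\end{proof}

\begin{fact}[\cite{HLO}, {\cite[Proposition 9.3]{HJO}}]\label{fact:HLO}
Let $N_{a,b;\infty}=\lim_nN_{a,b;n}$.
\begin{enumerate}
\item There is an irreducible $V$-module $M=\bigoplus_{e\ge0}M_e$, graded by conformal weight minus the lowest weight, such that $N_{a,b;\infty}(q,1)=P_{a,b}(q)=\sum_e\dim M_e\,q^e$.
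\item We have $N_{a,b;1}(q,1)=q^\delta N_{a,b;1}(1,q^{-1})$.
\end{enumerate}
\end{fact}

Part (b) is the rank one case of the finite identity of \cite{HLO}. It says that dinv and area are equidistributed on rational Dyck paths.

\subsection{Dunkl operators}
Let $\cP=\C[y_1,\dots,y_a]^{S_a}$, and let $\nabla_i=\partial_i+\theta\sum_{l\ne i}(y_i-y_l)^{-1}(1-s_{il})$ be the Dunkl operators. The form $(f,g)=(f(\nabla)g)(0)$ on $\cP$ is symmetric, and it is nondegenerate for $\theta>0$. Its radical $\fr$ is a homogeneous ideal, stable under the spherical rational Cherednik algebra.

That algebra contains the operators $p_m(\nabla)$. It also contains the Sekiguchi operators $S_\chi$, indexed by symmetric polynomials $\chi$ in $a$ variables. These are commuting self-adjoint differential operators on $\cP$. They are triangular on monomial symmetric functions, with diagonal entries $\chi(\nu_1,\nu_2-\theta,\dots,\nu_a-(a-1)\theta)$. Their eigenvectors are the $\sP_\nu$ with $\alpha=1/\theta$. One of them is the case $s=a$ of
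\[
\sC_s=\sum_{i\le s}y_i^2\partial_i^2+2\theta\sum_{\substack{i,l\le s\\ i\ne l}}\frac{y_i^2}{y_i-y_l}\partial_i-2\theta(s-1)\sum_{i\le s}y_i\partial_i.
\]
The eigenvalue of $\sC_s$ on $\sP_\nu$ does not depend on $s$.

\begin{fact}[\cite{BEG}]\label{fact:BEG}
Let $\theta=-b/a$ with $a,b$ coprime. Then $\cP/\fr=\cO[p_1]$, where $\cO$ is the image of the translation-invariant polynomials. The Hilbert series of $\cO$ is $\prod_{i=2}^a(1-u^{b+i-1})/(1-u^i)$.
\end{fact}

We call the grading of $\cO$ its weight. The Hilbert series is a palindromic polynomial of degree $2\delta$, and $\dim\cO=\frac1{a+b}\binom{a+b}a$.

\subsection{$\cW$-algebras}\label{sec:W}
Let $\beta\ne0$, $\theta=1-\beta$ and $\kappa=\theta/\beta$. Let $\cF$ be the Heisenberg vertex algebra on the fields $J_s(z)=\sum_mJ_{s,m}z^{-m-1}$ for $1\le s\le a$, where
\[
[J_{r,m},J_{s,l}]=\beta^{-1}m\,\delta_{r,s}\delta_{m,-l}.
\]
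Let $T=\beta\sum_{s}\sum_{m>0}J_{s,-m-1}J_{s,m}$ be the translation operator, let $H$ be the weight operator, and put $J=\sum_sJ_s$. Define fields $U_j$ by the Miura transformation
\[
(\kappa\partial+J_a)\cdots(\kappa\partial+J_1)=\sum_{j=0}^aU_j\,(\kappa\partial)^{a-j}.
\]

\begin{fact}[\cite{FLu,AM}]
The fields $U_1=J,U_2,\dots,U_a$ freely generate a vertex algebra $\cW\subset\cF$. It is the tensor product of the Heisenberg algebra $\cH$ of $J$ and the universal principal $\cW$-algebra of $\mathfrak{sl}_a$ at level $-a+1/\beta$.
\end{fact}

For $\beta=(a+b)/a$, that is, $\theta=-b/a$, the simple quotient of $\cW$ is therefore $\cH\otimes V$.

View $\cF$ as the polynomial ring in the $J_s$ and their derivatives. Let $\cW_{\le r}$ consist of the elements of $\cW$ of polynomial degree at most $r$. The leading term of $U_j$ is the $j$-th elementary symmetric function of the $J_s$. These functions and their derivatives are algebraically independent. So $\cW_{\le r}$ is spanned by the ordered products of derivatives of $U_{j_1},U_{j_2},\dots$ with $\sum j_i\le r$.

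For each $j\ge1$, choose $W_j\in\cW$ of weight $j$ with leading term $\frac1j\sum_sJ_s^j$. By Wick's theorem,
\begin{equation}\label{eq:wick}
(\cW_{\le r})_{(n)}\cW_{\le r'}\subseteq\cW_{\le r+r'-2}\qquad(n\ge0).
\end{equation}
Modulo $\cW_{\le r}$, only single contractions of leading terms contribute to $W_{3(n)}W_r$. They give $2\beta^{-1}\partial W_{r+1}$ for $n=0$, $(r+1)\beta^{-1}W_{r+1}$ for $n=1$, and $0$ for $n\ge2$. Hence
\begin{equation}\label{eq:comm}
[W_{3(m)},W_{r(n)}]=\beta^{-1}\big(m(r-1)-2n\big)W_{r+1\,(m+n-1)}+(\text{modes of }\cW_{\le r}).
\end{equation}

Let $F_d\cW$ be spanned by the vectors obtained from $\vac$ by applying modes of $W_{j_1+1},W_{j_2+1},\dots$ with $j_i\ge0$ and $\sum j_i\le d$. A mode of an element of $F_r$ maps $F_d$ to $F_{d+r}$, and $\cW_{\le r+1}\subseteq F_r$.

For $j\ge1$, the decomposable elements of $\cW_{\le j+1}$ lie in $F_{j-1}$. So, modulo $F_{j-1}$, the field $W_{j+1}$ is a generator of the $\mathfrak{sl}_a$ factor if $j<a$, and it is zero if $j\ge a$. The induced filtration of $\cH\otimes V$ is thus $\cH\otimes F_dV$, where $F_dV$ is the $R$-filtration. By \eqref{eq:wick}, all modes commute in the associated graded, except for modes of $J$ with each other. We obtain a surjection of differential algebras
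\begin{equation}\label{eq:surj}
G\longrightarrow\gr V,\qquad w_{j,k}\longmapsto\beta\,\partial^kW_{j+1}/k!.
\end{equation}
Allowing $j=0$, it extends to a linear surjection $G^+=\C[w_{j,k}:j,k\ge0]\to\cH\otimes\gr V$, under which $w_{j,k}$ acts as $\beta W_{j+1\,(-k-1)}$.

\section{Tautological classes and the key technical theorem}\label{sec:key}

In this section $A$ is any weighted fat point. For a monic polynomial $U$ of degree $n$ and a polynomial $\phi=\sum_i\phi_ix^i$, put
\[
\mu_{j,k}(U,\phi)=\frac1j\sum_{U(z)=0}\Res_{x=z}\frac{x^k\phi(x)^j}{U(x)^j}\,dx,\qquad
\mathbf e(U,\phi)=\exp\sum_{j,k}\mu_{j,k}(U,\phi)\,w_{j,k}.
\]
Each $\mu_{j,k}$ is a polynomial in the coefficients of $U$ and $\phi$. Such exponentials are understood in the completion of $G$.

\begin{theorem}[Key Theorem]\label{thm:key}
There is a unique linear map $\rho_n:H^*(Y_{n,d})\to\cG_A$ such that, for all $\phi$,
\begin{equation}\label{eq:rho}
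\rho_n(\phi(\cV))=\text{the part of degree $d$ of }\ \exp\sum_{j,k}\frac{[x^{nj-1-k}]\,\phi(x)^j}{j}\,w_{j,k}.
\end{equation}
It maps $H^{2(nd-e)}(Y_{n,d})$ injectively to $(\cG_A)_{d,e}$, and bijectively if $e\le n$.
\end{theorem}

Theorem \ref{thm:A} follows by letting $n\to\infty$ in \eqref{eq:count}. The limit may be taken termwise because $\dim G_{d,e}$ grows polynomially in $e$.

\subsection{The key lemma}
Let $\Phi$ be a linear functional on $G_{d,e}$, extended by zero. The function $\Phi(\mathbf e(U,\phi))$ is homogeneous of degree $d$ in $\phi$. So there is a unique $\C[U]$-linear map
\[
\ell_\Phi:\C[U][x_1,\dots,x_d]^{S_d}\to\C[U],\qquad\ell_\Phi\Big(\prod_r\phi(x_r)\Big)=\Phi(\mathbf e(U,\phi)).
\]
If the $x_r$ and $z_i$ have degree one, then $\ell_\Phi$ lowers degree by $nd-e$.

\begin{lemma}[Key lemma]\label{lem:key}
Suppose that $U$ has distinct roots $z_1,\dots,z_n\in\C$. The following are equivalent.
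\begin{enumerate}
\item The specialization of $\ell_\Phi$ at $U$ factors through the specialization of $H^*_{\GL_n}(Y_{n,d})$ at $U$.
\item The functional $\Phi_z(g_1\otimes\dots\otimes g_n):=\Phi\big(\prod_ie^{z_i\partial}\sigma(g_i)\big)$ on $\Lambda^{\otimes n}$ vanishes whenever some $g_i$ lies in $\cI_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_i(x)=\prod_{l\ne i}(z_i-z_l+x)$ and $\phi^{(i)}(x)=\phi(z_i+x)/E_i(x)$. Let $m^{(i)}(u)$ solve $m^{(i)}=u\,\phi^{(i)}(m^{(i)})$. Lagrange inversion at each root gives
\begin{equation}\label{eq:lagrange}
\mu_{j,k}(U,\phi)=\sum_i[u^j]\,\frac{(z_i+m^{(i)}(u))^{k+1}}{k+1}.
\end{equation}
Since $e^{z\partial}w_{j,k}=\sum_{k'}\binom{k'}kz^{k'-k}w_{j,k'}$, this means that
\[
\mathbf e(U,\phi)=\prod_ie^{z_i\partial}\sigma\Big(\exp\sum_jm_j^{(i)}w_j\Big).
\]

The fixed locus of the diagonal torus in $Q_{n,d}$ is the disjoint union of the products $\prod_iQ_{1,d_i}$ with $\sum d_i=d$. Its cohomology is the part of degree $d$ of $\Lambda^{\otimes n}$. There $\cV=\bigoplus_i\cV_i$, and the Chern roots of $\cV_i$ are shifted by $z_i$. The class $E=\prod_iE_i(\cV_i)$ is invertible, and $\phi(\cV)$ restricts to $E\cup\prod_i\phi^{(i)}(\cV_i)$. By Fact \ref{fact:hilb}(a),
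\[
\ell_\Phi(g)|_U=\Phi_z\big(E^{-1}\cup g(\cV)\big)
\]
for $g=\prod_r\phi(x_r)$, and hence for all symmetric polynomials $g$.

By Lemma \ref{lem:cells} and the localization theorem, the classes $g(\cV)$ exhaust the cohomology of this fixed locus. Also, the specialization of $H^*_{\GL_n}(Y_{n,d})$ is the cohomology of $\bigsqcup\prod_iY_{1,d_i}$. The kernel of restriction between the two fixed loci is spanned by the tensors with a factor in $\cI_A$. It is stable under cup product with $E^{\pm1}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:cells}. We study the transpose of $\rho_n$, which is $\Phi\mapsto\ell_\Phi|_{U=x^n}$.

\medskip
\noindent\emph{Step 1: existence.}
Suppose that $\Phi$ vanishes on $\cK_A$. Let $g$ be a relation among the Chern classes in $H^*(Y_{n,d})$. By Lemma \ref{lem:cells}, it lifts to a relation $\tilde g$ in equivariant cohomology. By Lemma \ref{lem:key}, $\ell_\Phi(\tilde g)$ vanishes at every $U$ with distinct roots. So it is the zero polynomial. Setting $U=x^n$ gives $\ell_\Phi(g)|_{U=x^n}=0$. Thus $\rho_n$ is well defined.

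\medskip
\noindent\emph{Step 2: surjectivity for $e\le n$.}
If $\Phi\ne0$, then $\Phi(\mathbf e(x^n,\phi))$ is a nonzero polynomial in the $\mu_{j,k}(x^n,\phi)$ with $k<n$. For these indices, $i=nj-1-k$ takes each nonnegative integer value exactly once. Moreover,
\[
\mu_{j,k}(x^n,\phi)=\phi_0^{\,j-1}\phi_i+(\text{a polynomial in }\phi_0,\dots,\phi_{i-1}).
\]
So these functions are algebraically independent. Hence $\ell_\Phi|_{U=x^n}\ne0$.

\medskip
\noindent\emph{Step 3: injectivity for $e<n$.}
Apply Steps 1 and 2 to $Q_{n,d}$, and compare dimensions using \eqref{eq:bettiQ}. We find that $\Phi\mapsto\ell_\Phi|_{U=x^n}$ is an isomorphism $G_{d,e'}^*\to H_{2(nd-e')}(Q_{n,d})$ for all $e'\le n$.

Let $\xi\in H_{2(nd-e)}(Y_{n,d})$. Lift it to a homogeneous $\C[U]$-linear functional $\tilde\xi$ on $H^*_{\GL_n}(Y_{n,d})$, and regard it as a functional on $H^*_{\GL_n}(Q_{n,d})$. By the graded Nakayama lemma,
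\[
\tilde\xi=\ell_\Phi+\sum_ic_i\,\ell_{\Phi_i},
\]
where $\Phi\in G_{d,e}^*$ and each $c_i\in\C[U]$ is homogeneous of degree between $1$ and $e$. Since $e<n$, every $c_i$ vanishes at $U=x^n-z_1^n$. So $\Phi$ satisfies Lemma \ref{lem:key}(a) at this $U$, for every $z_1\ne0$.

Fix $g\in\cI_A$ and put $\Phi'(h)=\Phi(e^{z_1\partial}\sigma(g)\,h)$. By Lemma \ref{lem:key}(b), $\Phi'$ vanishes on all products $\prod_{i\ge2}e^{z_i\partial}\sigma(g_i)$. Now $\Phi'(\exp\sum\mu_{j,k}w_{j,k})$ is a polynomial in the $\mu_{j,k}$ with $k<n-1$. It vanishes whenever $\mu$ has the form \eqref{eq:lagrange}, with the sum restricted to $i\ge2$ and the series $m^{(i)}$ arbitrary.

Such $\mu$ take all values in the coordinates with $k<n-1$. Indeed, one can solve for the $m_j^{(i)}$ by induction on $j$, inverting the Vandermonde matrix $(z_i^k)$ at each step. Hence $\Phi'=0$. As $z_1\neq0$ is arbitrary, $\Phi$ vanishes on $\cK_A$. Since $\xi=\ell_\Phi|_{U=x^n}$, the transpose of $\rho_n$ is onto.

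\medskip
\noindent\emph{Step 4: injectivity for all $e$.}
Take $n'>\max(n,e)$. Replacing $\phi$ by $x^{n'-n}\phi$ in \eqref{eq:rho} gives
\[
\rho_{n'}\big(c_d(\cV)^{n'-n}g(\cV)\big)=\rho_n(g(\cV)).
\]
Let $\Omega\subset Y_{n',d}$ be the open set where the first $n$ vectors generate the quotient. It is the total space of $\cV^{\oplus(n'-n)}$ over $Y_{n,d}$. The Thom isomorphism followed by $H_c^*(\Omega)\to H^*(Y_{n',d})$ sends $g(\cV)$ to $c_d(\cV)^{n'-n}g(\cV)$.

This composite is injective. Indeed, $H_c^i(\Omega)$ is pure of weight $i$, while $H^{i-1}$ of the projective complement has weights below $i$. Step 3 for $n'$ completes the proof.
\end{proof}

\section{The case $n=1$}\label{sec:one}

From now on $1<a<b$ are coprime and $A=R/\fc$. In this section $\theta=-b/a$. Let $\bar p_j$ be the power sums of the centered variables $y_i-p_1/a$. Define a weight-preserving homomorphism
\[
\pi:\Lambda\to\cO,\qquad w_j\mapsto\bar p_{j+1}/(j+1).
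\]
The next result says that the cohomology of the Hilbert schemes of $A$ is a degeneration of $\cO$. Compare \cite{OY} for compactified Jacobians.

\begin{proposition}\label{prop:one}
For every $g\in(\cI_A)_{d,e}$ there is $\tilde g\in\ker\pi$ of weight $d+e$ such that all terms of $\tilde g-g$ have degree less than $d$.
\end{proposition}

\subsection{A basis of Jack polynomials}
Let $\lambda$ be the diagram of all $(i,j)\in\N^2$ with $ai+bj<2\delta$. It has fewer than $a$ rows. Its subdiagrams are the rational Dyck paths, so there are $\dim\cO$ of them. By Lemma \ref{lem:cells}, this number is also $\dim\Lambda/\cI_A$.

Put $c=p_1/a$. In $\cP/\fr=\cO[c]$ we have $y_1\cdots y_a\equiv c^a$ modulo the nilpotent ideal generated by $\cO_{\ge2}$. So the equation $y_1\cdots y_a=1$ has a unique solution $c\in1+\cO_{\ge2}$. Substituting it defines a surjection $r:\cP\to\cO$. This is the projection of the Artinian ring $\cP/(\fr,\,y_1\cdots y_a-1)$ onto its local factor at $(1,\dots,1)$.

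For a partition $\nu$ with at most $a$ parts, put
\[
\Sigma_\nu=\{a\nu_i+b(i-1):1\le i\le a\}.
\]
These numbers are distinct modulo $a$, so $\Sigma_\nu$ determines $\nu$. Thus the Sekiguchi operators have simple joint spectrum on $\cP$. Consequently the polynomials $\sP_\nu(y_1,\dots,y_a)$ have no pole at $\alpha=-a/b$, and they form a basis of $\cP$.

\begin{lemma}\label{lem:jack}
If $\nu\not\subseteq\lambda$, then $r(\sP_\nu)\in r(\cP_{<|\nu|})$.
\end{lemma}

\begin{proof}
Let $\chi$ be translation invariant. Then $S_\chi$ commutes with multiplication by $y_1\cdots y_a$, and it preserves $\fr$. A differential operator on an Artinian ring preserves each local factor. So $S_\chi$ descends through $r$ to $\cO$. Each $r(\sP_\nu)$ is zero or a joint eigenvector of these operators. Two partitions have the same eigenvalues exactly when their sets $\Sigma$ are translates.

Let $\mu\subseteq\lambda$, and suppose that $\Sigma_\nu=\Sigma_\mu+h$. Comparing sums gives $h=|\nu|-|\mu|$. The set $\Sigma_\mu+a\N$ contains every integer that is at least $2\delta$. The set $\Sigma_\nu+a\N$ lies in the semigroup $a\N+b\N$, which omits $2\delta-1$. Hence $h\ge0$, and $h=0$ only if $\nu=\mu$. In particular, distinct subdiagrams of $\lambda$ have distinct eigenvalues.

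For $\mu\subseteq\lambda$, the evaluation formula \cite[VI.10]{Mac} gives
\[
\sJ_\mu(1,\dots,1)=\prod_{(i,j)\in\mu}\frac{ab-ai-bj}{b}\ne0.
\]
So $r(\sP_\mu)\ne0$. These vectors are linearly independent, and by counting they form a basis of $\cO$. For $\nu\not\subseteq\lambda$, the vector $r(\sP_\nu)$ is therefore zero or a multiple of some $r(\sP_\mu)$ with $|\mu|<|\nu|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}
\begin{proof}
Let $\hat p_l=\sum_i(y_i-1)^l$ and $f_j=\sum_{l=1}^j(-1)^{j-l}\hat p_l/l$. The top homogeneous part of $f_j$ is $p_j/j$. Since $r$ kills $\log(y_1\cdots y_a)$,
\[
r(f_j)=-\sum_{l>j}(-1)^{j-l}\,\frac{r(\hat p_l)}l=\frac{\bar p_{j+1}}{j+1}+(\text{higher weight}).
\]
Define a homomorphism $\tau:\Lambda\to\cO$ by $\tau(w_j)=r(f_j)$. For $h\in\Lambda$, write $h(y)\in\cP$ for its image under $w_j\mapsto p_j/j$. Then $\tau$ has two properties.
\begin{enumerate}
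\item We have $\tau(\Lambda_{<d})=r(\cP_{<d})$. Modulo this space, $\tau(h)\equiv r(h(y))$ for $h$ of degree $d$.
\item If $h$ is homogeneous for the weight, then $\tau(h)=\pi(h)+(\text{higher weight})$.
\end{enumerate}

Let $g\in(\cI_A)_{d,e}$. The $\C^*$-equivariant cohomology of $Y_{1,d}$ is free, and that of $\Hilb_d\C^2$ maps onto it. So $g$ lifts to an equivariant relation. By Fact \ref{fact:hilb}(b), we obtain
\[
\hat g=g+(\text{terms of degree $d$ and level}>e)
\]
with $\langle\hat g,\sJ_\mu\rangle_\alpha=0$ for all $\mu\subseteq\lambda$. The coefficient of $\sP_\mu$ in $\hat g(y)$ is this scalar product divided by $\prod_{\square\in\mu}(\alpha(\mathrm{arm}+1)+\mathrm{leg})$. The denominator is nonzero at $\alpha=-a/b$, because all legs are less than $a$. So these coefficients vanish. Lemma \ref{lem:jack} and (a) give $\tau(\hat g)\in\tau(\Lambda_{<d})$.

Say that a monomial \emph{precedes} $(d,e)$ if its degree is less than $d$, or if its degree is $d$ and its level exceeds $e$. Let $\mathcal B$ be a set of monomials forming a basis of $\Lambda/\cI_A$. By induction along this order, the set $\tau(\mathcal B)$ spans $\cO$, and
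\begin{equation}\label{eq:expand}
\tau(g)=\sum_{h\in\mathcal B\text{ preceding }(d,e)}c_h\,\tau(h).
\end{equation}
Since $|\mathcal B|=\dim\cO$, the set $\tau(\mathcal B)$ is a basis.

By \eqref{eq:count} and Lemma \ref{lem:cond}, $N_{a,b;1}$ counts $\mathcal B$ by level and degree. By Fact \ref{fact:HLO}(b), the weights of the elements of $\mathcal B$ add up to $\delta\dim\cO$. By Fact \ref{fact:BEG}, this is also the weight of the top exterior power of $\cO$. So (b) gives
\[
\bigwedge_{h\in\mathcal B}\pi(h)=\bigwedge_{h\in\mathcal B}\tau(h)\ne0.
\]
Thus $\pi(\mathcal B)$ is a basis as well.

Since $\tau(g)$ has no terms of weight below $d+e$, it follows that $c_h=0$ whenever $h$ has weight below $d+e$. The part of \eqref{eq:expand} of weight $d+e$ then reads $\pi(g)=\sum c_h\pi(h)$, summed over the $h$ of weight $d+e$. A monomial of this weight that precedes $(d,e)$ has degree less than $d$. We may take $\tilde g=g-\sum c_hh$, with the same range of summation.
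\end{proof}

Comparing dimensions, we see that $\cI_A$ is exactly the ideal of top-degree parts of $\ker\pi$.

\section{Null vectors}\label{sec:null}

\subsection{An intertwining map}
We first allow any $\beta\ne0$. With all mode indices $m,l$ positive, define an operator on $\cF$ by
\begin{equation}\label{eq:D}
\begin{aligned}
\sD={}&\beta^2\sum_{s,m,l}\big(J_{s,-m}J_{s,-l}J_{s,m+l}+J_{s,-m-l}J_{s,m}J_{s,l}\big)\\
&+\theta\beta\sum_{s,m}(m+1-2s)J_{s,-m}J_{s,m}+2\theta\beta\sum_{r<s}\sum_mmJ_{s,-m}J_{r,m}.
\end{aligned}
\end{equation}
This operator is familiar from \cite{SV,MO}. Its relation to Calogero--Sutherland operators through Selberg type integrals goes back to \cite{AMOS,EPSS}. We derive the statements that we need.

Take $W_3=U_3-J_{-1}U_2+\frac13J_{-1}^3\vac$. Expanding the Miura transformation gives
\[
W_3=\frac13\sum_sJ_s^3-\kappa\sum_{r<s}J_s\,\partial J_r-\kappa\sum_s(a-s)J_s\,\partial J_s+\kappa^2\sum_s\binom{a-s}2\partial^2J_s.
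\]
The weight-preserving mode of $J_s\,\partial J_r$ is $-\sum_{m\in\Z}(m+1){:}J_{s,-m}J_{r,m}{:}$. Comparing with \eqref{eq:D}, we get
\begin{equation}\label{eq:DW}
\sD=\beta^2W_{3(2)}+\theta\beta\sum_{m>0}(m-1)J_{-m}J_m-2\theta(a-1)H.
\end{equation}
So $\sD$ acts on $\cW$ and on its simple quotient. The same holds for the operators
\[
\Pi_1=T+\beta J_{-1},\qquad\mathsf E=\tfrac12[\sD,\Pi_1],\qquad\Pi_{j+1}=\tfrac1j[\mathsf E,\Pi_j].
\]

\begin{proposition}\label{prop:iota}
There is a graded linear map $\iota:\cP\to\cW$ with $\iota(1)=\vac$ such that, for all $m\ge1$,
\[
\iota\circ\sC_a=\sD\circ\iota,\qquad\iota\circ p_m(\nabla)=J_m\circ\iota,\qquad\iota\circ p_m=\Pi_m\circ\iota.
\]
\end{proposition}

\begin{proof}
First suppose that $\theta>1$. For $y_1>\dots>y_s$, let $K$ be integration over the interlacing points $\tilde y=(\tilde y_1,\dots,\tilde y_{s-1})$ against the Dixon--Anderson probability density
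\[
\frac{\Gamma(s\theta)}{\Gamma(\theta)^s}\prod_{i<l}(y_i-y_l)^{1-2\theta}\prod_{i<l}(\tilde y_i-\tilde y_l)\prod_{i,l}|y_i-\tilde y_l|^{\theta-1}.
\]
It sends $\sP_\nu(\tilde y)$ to a multiple of $\sP_\nu(y)$ \cite{OO}. Hence $\sC_sK=K\sC_{s-1}$.

For a function $f(x)$ of one variable, write $f(y)=\sum_if(y_i)$. Write $[f](y,\tilde y)$ for the sum of the divided differences of $f$ over all pairs $(y_i,\tilde y_l)$, using $f'$ on the diagonal. Extend both notations linearly to the formal difference $Z=y-\tilde y$ of the two sets of points. Let $\varphi=\sum_{m\ge1}d_mx^m/m$ with formal coefficients $d_m$. Put $v=x^2\varphi'$, and let $\partial_v$ be the vector field $v(x)\partial_x$ acting on every variable. Direct differentiation gives $e^{-\varphi(y)}\sC_se^{\varphi(y)}=\sC_s+2\partial_v+c_s(y)$, where
\[
c_s(y)=\big(x^2\varphi''+x^2\varphi'^2-\theta v'-2\theta(s-1)x\varphi'\big)(y)+\theta[v](y,y).
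\]
Moving $y$ and $\tilde y$ together along $v$ gives $\partial_vK=K(\partial_v+\gamma)$, where
\[
2\gamma=v'(\tilde y)+[v](\tilde y,\tilde y)+2(\theta-1)[v](y,\tilde y)+(1-2\theta)\big([v](y,y)-v'(y)\big).
\]
For a symmetric polynomial $g(\tilde y)$, these three identities give
\begin{equation}\label{eq:step}
\sC_sK\big(e^{\varphi(Z)}g\big)=K\big(e^{\varphi(Z)}(\sC_{s-1}+\Xi)g\big),\qquad\Xi=c_s(y)-c_{s-1}(\tilde y)+2\gamma.
\end{equation}
Collecting terms and using $p_0(Z)=1$, we find
\begin{align*}
\Xi&=\big(x^2\varphi'^2+x^2\varphi''-\beta v'-2\theta(s-1)x\varphi'\big)(Z)+\beta[v](Z,Z)+2\theta(v'-x\varphi')(\tilde y)\\
&=\sum_{m,l}\big(d_md_l\,p_{m+l}(Z)+\beta d_{m+l}\,p_m(Z)p_l(Z)\big)+\theta\sum_md_m\big((m+1-2s)p_m(Z)+2m\,p_m(\tilde y)\big).
\end{align*}

Identify the graded dual of $\cF$ with $\C[p_{s,m}]$ by pairing with $\exp(\beta\sum p_{s,m}J_{s,-m}/m)\vac$. For $m>0$, the transposes of $J_{s,m}$ and $\beta J_{s,-m}$ are then $p_{s,m}$ and $m\,\partial/\partial p_{s,m}$.

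Define $\Psi:\C[p_{s,m}]\to\cP$ as follows. Substitute $p_{s,m}=p_m(y^{(s)})-p_m(y^{(s-1)})$, where $y^{(s)}$ consists of $s$ points and $y^{(a)}=y$. Then integrate out $y^{(1)},\dots,y^{(a-1)}$ in turn with $K$. On $e^{\varphi(Z)}$, the operator $m\,\partial/\partial p_{s,m}$ acts as $d_m$. So $\Xi$ is the transpose of the terms of \eqref{eq:D} with index $s$. Induction on $s$ with \eqref{eq:step} gives $\sC_a\Psi=\Psi\sD^*$.

Clearly $p_m\Psi=\Psi J_m^*$. Translating all the points acts by $\sum_{s,m}m\,p_{s,m-1}\partial/\partial p_{s,m}$, with $p_{s,0}=1$. So $(\sum_i\partial_i)\Psi=\Psi\Pi_1^*$.

Define $\iota$ by $\langle\xi,\iota f\rangle=(\Psi\xi,f)$. Taking adjoints proves the first two identities, and the third for $m=1$. On $\cP$ we have $\frac12[\sC_a,p_1]=\sum y_i^2\partial_i$ and $[\sum y_i^2\partial_i,p_j]=jp_{j+1}$. So the third identity holds for all $m$.

Finally, $\iota(p_{j_1}\cdots p_{j_l})=\Pi_{j_1}\cdots\Pi_{j_l}\vac$ lies in $\cW$, and its coefficients are Laurent polynomials in $\beta$. This formula defines $\iota$ for every $\beta\ne0$, and the identities persist.
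\end{proof}

\subsection{The radical maps to null vectors}
From here on $\beta=(a+b)/a$.

\begin{lemma}\label{lem:null}
The image of $\iota(\fr)$ in $\cH\otimes V$ is zero.
\end{lemma}

\begin{proof}
Suppose not, and let $Z$ be the nonzero homogeneous part of this image of least weight. This weight is positive. The image is stable under $\sD$ and under $J_m$ for $m>0$. So these $J_m$ kill $Z$. By \eqref{eq:DW}, the operator $W_{3(2)}$ preserves $Z$.

We show by induction on $r$ that every weight-lowering mode of $\cW_{\le r}$ kills $Z$. We have just seen this for $r=1$. Modulo $\cW_{\le r}$, the space $\cW_{\le r+1}$ is spanned by elements of two kinds.

The first kind are the derivatives of $W_{r+1}$. For $l>0$, formula \eqref{eq:comm} gives
\[
[W_{3(2)},W_{r(r-1+l)}]=-2l\beta^{-1}W_{r+1\,(r+l)}+(\text{lowering modes of }\cW_{\le r}).
\]
The left side kills $Z$. So the lowering modes of $W_{r+1}$ kill $Z$.

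The second kind are the products $f_{(-1)}g$ with $f\in\cW_{\le i}$, $g\in\cW_{\le r+1-i}$ and $1\le i\le r$. A lowering mode of such a product is a sum of products of two modes, at least one of which is lowering. By \eqref{eq:wick}, moving that factor to the right produces only lowering modes of $\cW_{\le r-1}$. This completes the induction.

The ideal generated by $Z$ is spanned by the vectors $f_{(n)}z$ with $z\in Z$. It therefore does not contain $\vac$. This contradicts the simplicity of $\cH\otimes V$.
\end{proof}

\subsection{Symbols}
\begin{proposition}\label{prop:rel}
The surjection \eqref{eq:surj} vanishes on $\cK_A$.
\end{proposition}

\begin{proof}
Define derivations of $G^+$ by
\[
T_lw_{j,k}=(k+1)w_{j+l,k+1},\qquad\mathcal Ew_{j,k}=(j+2k+2)w_{j+1,k}.
\]
The operator $\Pi_1$ preserves the filtration, and its symbol is $T_0+w_{0,0}$. From \eqref{eq:D} we get $[\sD,J_{-1}]=2T$. Together with \eqref{eq:DW}, this shows that $\mathsf E-\beta^2W_{3(1)}$ preserves the filtration. By \eqref{eq:comm} with $m=1$, the operator $\mathsf E$ raises the filtration by one, and its symbol is $\beta\mathcal E$.

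We have $[\mathcal E,T_l]=(l+2)T_{l+1}$ and $\mathcal Ew_{l,0}=(l+2)w_{l+1,0}$. By induction, $\Pi_{j+1}/(j+1)$ raises the filtration by $j$, and its symbol is $\beta^j(T_j+w_{j,0})$.

The operators $T_j+w_{j,0}$ with $j\ge1$ commute and preserve $G$. Put $T_{\mathbf m}=\sum_jm_jT_j$ and $w_{\mathbf m}=\sum_jm_jw_{j,0}$. Then
\[
\exp(T_{\mathbf m}+w_{\mathbf m})\cdot1=\exp\sum_{k\ge0}\frac{T_{\mathbf m}^kw_{\mathbf m}}{(k+1)!}.
\]
This is the right side of \eqref{eq:sigma}. Hence
\begin{equation}\label{eq:sigmaop}
\sigma(g)=g(T_1+w_{1,0},\,T_2+w_{2,0},\dots)\cdot1.
\end{equation}

Let $g\in(\cI_A)_{d,e}$, and take $\tilde g$ from Proposition \ref{prop:one}. The polynomial $f=\tilde g(\bar p_2/2,\bar p_3/3,\dots)$ lies in $\fr$. The difference $\bar p_{j+1}-p_{j+1}$ is a combination of products of at least two power sums. Under $\iota$, these act by operators that raise the filtration by at most $j-1$. So $\iota(f)$ lies in $F_d$, and its symbol is $\beta^d\sigma(g)$. By Lemma \ref{lem:null}, $\sigma(g)$ vanishes in $\gr V$. The kernel of \eqref{eq:surj} is a $\partial$-stable ideal, so it contains $\cK_A$.
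\end{proof}

\section{The minimal model}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
Proposition \ref{prop:rel} gives a surjection $\cG_A\to\gr V$. We bound its target from below using the module $M$ of Fact \ref{fact:HLO}.

Let $v$ span $M_0$, and filter $M$ in the same way as $V$, starting from $v$. The modes of the generators commute on $\gr M$. Those that do not raise the weight act as zero there, since they send $v$ into $\C v$. So the field of $w_j$ acts on $\gr M$ as $z^{-j}\bar w_j(z)$. Here $\bar w_j(z)=\sum_{k\ge0}\bar w_{j,k}z^k$, and $\bar w_{j,k}$ raises the weight by $k+1$. The monomials in the $\bar w_{j,k}$ applied to $v$ span $\gr M$.

Let $\xi$ be a nonzero functional on $\gr_dM$ that vanishes on $(\gr_dM)_{e'}$ for all $e'>e$. Define a functional on $\gr_dV$ by $\tilde\xi(g)=\xi(Y(g,1)v)$. For some $j_1,\dots,j_l$ with sum $d$, the polynomial
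\[
f(z_1,\dots,z_l)=\xi\big(\bar w_{j_1}(z_1)\cdots\bar w_{j_l}(z_l)v\big)
\]
is nonzero. Its degree is at most $e-l$.

The Taylor coefficients of $f\prod_iz_i^{-j_i}$ at $(1,\dots,1)$ are the numbers $\tilde\xi(\prod_iw_{j_i,k_i})$. A nonzero polynomial cannot vanish to an order greater than its degree. So one of these numbers with $\sum_i(k_i+1)\le e$ is nonzero. Thus $\xi\mapsto\tilde\xi$ remains injective after restriction to levels at most $e$. This proves the first inequality in
\[
\sum_{e'\le e}\dim(\gr_dM)_{e'}\ \le\ \sum_{e'\le e}\dim(\gr_dV)_{d+e'}\ \le\ \sum_{e'\le e}\dim(\cG_A)_{d,e'}.
\]

By Theorem \ref{thm:A}, \eqref{eq:count} and Lemma \ref{lem:cond}, the Hilbert series of $\cG_A$ is $N_{a,b;\infty}(q,t)$. Sum the inequalities over $d$. By Fact \ref{fact:HLO}(a), the two outer sums are equal and finite. So equality holds for all $d$ and $e$, and $\cG_A\to\gr V$ is an isomorphism.
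\end{proof}

Corollary \ref{cor:index} follows from Theorems \ref{thm:A} and \ref{thm:B}. The proof also gives
\[
\zetahat_{R/\fc}(s)=\sum_{d,e}\dim(\gr_dM)_e\,t^dq^{-e},
\]
which extends the character identity of Theorem \ref{thm:known} to every $s$. By Theorem \ref{thm:key}, the finitized series $\zetahat_{R/\fc,n}(s)$ counts the subspace of $\gr V$ spanned by the elements \eqref{eq:rho}.

\subsection{Comparison with arc spaces}
The arc algebra of $\Lambda/\cI_A$ is $G/\cK_A^0$, where $\cK_A^0$ is the $\partial$-stable ideal generated by $\cI_A$ itself.

\begin{proposition}\label{prop:arcs}
For $(a,b)=(5,6)$ we have $\dim(G/\cK_A^0)_{10,8}>\dim(\gr_{10}V)_{18}$.
\end{proposition}

\begin{proof}
From each element of $\cK_A$, keep the terms with the most factors. These span a $\partial$-stable ideal $\cK'\supseteq\cK_A^0$ with the same Hilbert series as $\cK_A$. Since $\cI_A$ is an ideal, \eqref{eq:sigmaop} shows that $\cK_A$ is stable under $T_1$. Hence so is $\cK'$. It suffices to find $g\in(\cI_A)_{9,7}$ with $T_1g\notin\cK_A^0$.

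Here $A=\C[X,Y]/(X,Y)^4$. We have $Y_{1,9}=\mathbb P^3$, and $\cV$ is the quotient of a trivial bundle of rank $10$ by the tautological line. By Fact \ref{fact:hilb}(a),
\[
\int_{\mathbb P^2}\phi(\cV)=\phi_0^7(\phi_1^2-\phi_0\phi_2)=m_1^5(2m_2^2-m_1m_3).
\]
So $g=2w_1^6w_3+3w_1^5w_2^2$ lies in $\cI_A$.

On the other hand, $(\cI_A)_{7,6}=0$ because $c_1(\cV)\ne0$ on $Y_{1,7}$. Also $(\cI_A)_{8,6}=0$, because $c_1^2$ and $c_2$ are independent on $\mathrm{Gr}(2,4)\subseteq Y_{1,8}$. Let $\Phi$ take the coefficient of $w_1^5w_3w_{2,1}$ minus the coefficient of $w_1^5w_2w_{3,1}$. Then $\Phi$ kills $\partial\Lambda$ and every $w_{j,1}\cI_A$. So it kills $\cK_A^0$. But $\Phi(T_1g)=12-6\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABBST} G. Andrews et al., \emph{Argyres--Douglas theories, Macdonald indices and arc space of Zhu algebra}, arXiv:2507.06294.
\bibitem{AM} T. Arakawa and A. Molev, \emph{Explicit generators in rectangular affine $\mathcal W$-algebras of type $A$}, Lett. Math. Phys. 107 (2017).
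\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, \emph{Excited states of the Calogero--Sutherland model and singular vectors of the $W_N$ algebra}, Nuclear Phys. B 449 (1995).
\bibitem{BEG} Yu. Berest, P. Etingof and V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003).
\bibitem{BN} S. Boissi\`ere and M. Nieper-Wi{\ss}kirchen, \emph{Universal formulas for characteristic classes on the Hilbert schemes of points on surfaces}, arXiv:math/0507470.
\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013).
\bibitem{Che} I. Cherednik, \emph{Instanton slices and their superpolynomials}, arXiv:2607.25666.
\bibitem{Chern} S. Chern, \emph{Multiple Rogers--Ramanujan type identities for torus links}, arXiv:2411.07198.
\bibitem{CH} S. Chern and Y. Huang, \emph{Multiple Rogers--Ramanujan type identities for inert quadratic orders}, arXiv:2511.09452.
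\bibitem{DM} V. Dotsenko and S. Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.
\bibitem{vEH} J. van Ekeren and R. Heluani, \emph{Chiral homology of elliptic curves and the Zhu algebra}, Comm. Math. Phys. 386 (2021).
\bibitem{EPSS} B. Estienne, V. Pasquier, R. Santachiara and D. Serban, \emph{Conformal blocks in Virasoro and W theories: duality and the Calogero--Sutherland model}, Nuclear Phys. B 860 (2012).
\bibitem{FLu} V. Fateev and S. Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Internat. J. Modern Phys. A 3 (1988).
\bibitem{FF} B. Feigin and E. Frenkel, \emph{Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities}, Adv. Soviet Math. 16 (1993).
\bibitem{FL} B. Feigin and S. Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
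\bibitem{FZ} O. Foda and R.-D. Zhu, \emph{Closed form fermionic expressions for the Macdonald index}, arXiv:1912.01896.
\bibitem{H} Y. Huang, \emph{Coh zeta functions for inert quadratic orders}, arXiv:2507.21966.
\bibitem{HJ} Y. Huang and R. Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.
\bibitem{HJO} Y. Huang, R. Jiang and A. Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.
\bibitem{HLO} Y. Huang, K. Lau and K. Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.
\bibitem{KLS} M. J. Kang, C. Lawrie and J. Song, \emph{Index from a point}, arXiv:2507.12510.
\bibitem{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).
\bibitem{LQW} W.-P. Li, Z. Qin and W. Wang, \emph{The cohomology rings of Hilbert schemes via Jack polynomials}, CRM Proc. Lecture Notes 38 (2004).
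\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem{MN} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018).
\bibitem{Nak} H. Nakajima, \emph{More lectures on Hilbert schemes of points on surfaces}, Adv. Stud. Pure Math. 69 (2016).
\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38 (2004).
\bibitem{OY} A. Oblomkov and Z. Yun, \emph{The cohomology ring of certain compactified Jacobians}, arXiv:1710.05391.
\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997).
\bibitem{SV} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbf A^2$}, Publ. Math. IH\'ES 118 (2013).
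\bibitem{Song} J. Song, \emph{Macdonald index and chiral algebra}, arXiv:1612.08956.
\end{thebibliography}

\end{document}
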